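# A Short Proof of the Distortion Formula for K-Channel Multiple-Description Lattice Vector Quantization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the high-resolution distortion formula of Østergaard, Jensen and Heusdens for symmetric multiple-description lattice vector quantization (MD-LVQ). The formula expresses the side distortions through the normalized second moment of a sphere and an expansion factor. It was derived for three descriptions and conjectured for more.

We classify $K$-tuples of sublattice points up to translation. The labeling function then requires no matching, and each side distortion reduces to a Riemann sum over one convex body. The limit of large dimension follows from the law of large numbers and Jensen's inequality. The argument is the same for every $K$, so it also proves the conjecture and shows that the expansion factor tends to $\sqrt2\,K^{-1/(2(K-1))}$.

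## I. Introduction

A multiple-description coder represents a source by $K$ packets in such a way that any subset of them yields an approximation of the source. For two packets, a Gaussian source and squared error, the limits of performance were determined by El Gamal and Cover [2] and Ozarow [3]. Vaishampayan [4] introduced the practical method of following a fine central quantizer by an index assignment. Lattice versions for two descriptions were developed in [5], [6]. In [5] it was found that the side distortion is governed by $G(S_L)$, the normalized second moment of a sphere in the dimension $L$ of the quantizer.

Østergaard, Jensen and Heusdens [1] extended the method to $K$ descriptions. Let the central lattice have cell volume $\nu$ and let the side lattice have index $N$. Their main result is that receiving $\kappa<K$ descriptions adds

$$
\frac{K-\kappa}{2K\kappa}\,\psi_L^2\,G(S_L)\,N^{2K/(L(K-1))}\nu^{2/L} \tag{1}
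$$

to the central distortion, asymptotically in $N$ and $L$. Here $\psi_L$ is a dimensionless expansion factor. For $K=3$ their derivation counts lattice points in spherical shells, writes cap volumes as hypergeometric series, and estimates the resulting triple sums. A separate argument bounds how often a pair of sublattice points is used. For $K>3$ the formula rests on [1, Conj. 4.1].

Huang and Wu [7] obtained an asymptotically optimal labeling for every $K$ by sorting the tuples according to their centroids. The centroids fall into $K^L$ cosets of the side lattice. The tuples are ranked separately in each coset, and the rankings are then compared. A related scalar construction uses translated $A_{K-1}$ lattices [10]. The closest work to ours is that of Zhang et al. [8], [9], who expressed the side distortions through a sphere of dimension $L(K-1)$. That viewpoint, and the constant called $C_{\mathcal E}$ below, are theirs. These results describe tuples with the least sum of squared distances, whereas $\psi_L$ is defined through tuples of least diameter.

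In this paper we treat both kinds of tuples at once, in three steps.

1. Modulo the side lattice there are only $N$ central points. We pair them *arbitrarily* with $N$ translation classes of tuples and take the nearest translate in each class. No sorting by centroid is needed.
2. The translation classes form a single lattice, so the distortion is one Riemann sum.
3. For large $L$, the pairwise distances among $K$ Gaussian vectors are nearly equal. The two ways of choosing tuples therefore perform alike, and $\psi_\infty$ is read off from the volume of an ellipsoid.

No result of [1] or [7]–[10] is used in the proofs.

Section II fixes the model, and Section III constructs the labeling function and determines $\psi_L$. Section IV contains the main result, Theorem 4.1. Section V lists some numerical values. Most proofs are collected in the appendices.

## II. Preliminaries

### A. Lattice Properties

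We write $|x|$ for the Euclidean norm and $\omega_m$ for the volume of the unit ball in $\mathbb R^m$, with $\omega_0=1$. By definition and by Stirling's formula,

$$
G(S_m)=\frac{1}{(m+2)\,\omega_m^{2/m}},\qquad \lim_{m\to\infty}m\,\omega_m^{2/m}=2\pi e. \tag{2}
$$

The central lattice $\Lambda_c\subset\mathbb R^L$ is fixed up to scale. It has cell volume $\nu$ and normalized second moment $G(\Lambda_c)$. The side lattice $\Lambda_s$ is a geometrically similar sublattice of index $N$, with cell volume $\nu_s=N\nu$. By similarity, its covering radius is $\mu\nu_s^{1/L}$, where $\mu$ does not depend on $N$ or $\nu$.

Throughout, $K\ge2$ and $n=L(K-1)$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ with $K$ and $L$ fixed. Limits in $L$ are taken afterwards.

### B. Index Assignments

A *labeling* is an injective map $\alpha=(\alpha_0,\dots,\alpha_{K-1}):\Lambda_c\to\Lambda_s^K$ such that

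$$
\alpha(\lambda_c+\lambda)=\alpha(\lambda_c)+(\lambda,\dots,\lambda)
$$

for all $\lambda$ in some finite-index sublattice $\Lambda_\pi$ of $\Lambda_s$. The product lattice of [1] is one such sublattice. Angle brackets $\langle\cdot\rangle$ denote the average over $\lambda_c\in\Lambda_c/\Lambda_\pi$.

For a tuple $x=(x_0,\dots,x_{K-1})$ of points in $\mathbb R^L$, let $\bar x$ be the centroid, and let $\bar x_l$ be the mean of the components indexed by $l\subseteq\{0,\dots,K-1\}$. The encoder quantizes the source to $\lambda_c$ and sends $\alpha(\lambda_c)$. The decoder outputs $\lambda_c$ if all descriptions arrive, and $\bar\alpha_l$ if a nonempty proper subset $l$ arrives.

### C. Rate and Distortion Performance

As in [1], [5], we work in the high-resolution model, where the source density is treated as constant on each cell of $\Lambda_\pi$. Per dimension, the side entropy is $R_s=h(X)-\frac1L\log_2(N\nu)$ and the central distortion is $d_c=G(\Lambda_c)\nu^{2/L}$. The central error has mean zero on each Voronoi cell, so the side distortions are

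$$
d_l=d_c+\frac1L\big\langle|\lambda_c-\bar\alpha_l|^2\big\rangle,\qquad 1\le|l|<K. \tag{3}
$$

## III. Construction of Labeling Function

### A. Cost Functional

We measure a tuple by its root-mean-square distance $q$ and by its diameter $\Delta$:

$$
q(x)^2=\binom K2^{-1}\sum_{i<j}|x_i-x_j|^2,\qquad \Delta(x)=\max_{i<j}|x_i-x_j|.
$$

The following identity is [1, Thm. 3.1]. It is the classical variance formula for sampling without replacement.

**Lemma 3.1.** For $y\in\mathbb R^L$ and $1\le\kappa\le K$,

$$
\binom K\kappa^{-1}\sum_{|l|=\kappa}|y-\bar x_l|^2=|y-\bar x|^2+\frac{K-\kappa}{2K\kappa}\,q(x)^2. \tag{4}
$$

*Proof:* Given in Appendix A.

A good labeling should therefore use small tuples whose centroids are close to the points they label.

### B. Choosing and Assigning the Tuples

The *shape* of a tuple $x$ is $(x_1-x_0,\dots,x_{K-1}-x_0)\in\mathbb R^n$. A function of tuples that is unchanged by a common translation is regarded as a function of the shape. In this way $q\le\Delta$ are norms on $\mathbb R^n$, with unit balls

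$$
\mathcal D=\{\Delta\le1\}\ \subseteq\ \mathcal E=\{q\le1\}.
$$

Let $B$ be either ball and let $g$ be its norm. A permutation of the $K$ components acts on shapes as a linear map of finite order. It thus preserves volume, and it also preserves $B$. Hence the mean of $|x_i-x_j|^2$ over $B$ is the same number $m(B)$ for all $i\ne j$. This number is also the mean of $q^2$.

The shapes of tuples in $\Lambda_s^K$ form the lattice $\Lambda_s^{K-1}$. Let $\mathcal S$ consist of $N$ points of this lattice with the smallest values of $g$, ties being broken arbitrarily. The choice $B=\mathcal E$ is the design rule of [1, Sec. III]. The choice $B=\mathcal D$ is the rule analyzed in the appendices of [1].

**Definition 3.1.** A *$B$-labeling* is a labeling whose image is the set of all tuples in $\Lambda_s^K$ with shape in $\mathcal S$, and which satisfies

$$
\big\langle|\lambda_c-\bar\alpha|^2\big\rangle\le\mu^2\nu_s^{2/L}. \tag{5}
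$$

**Lemma 3.2.** A $B$-labeling exists, with $\Lambda_\pi=\Lambda_s$.

*Proof:* List representatives $c_1,\dots,c_N$ of $\Lambda_c/\Lambda_s$ and the shapes $s_1,\dots,s_N$ of $\mathcal S$, in any order. The tuples of shape $s_k$ are translates of one another by $\Lambda_s$, so their centroids form a translate of $\Lambda_s$. One of these tuples, $t_k$, therefore has its centroid within $\mu\nu_s^{1/L}$ of $c_k$. Put

$$
\alpha(c_k+\lambda)=t_k+(\lambda,\dots,\lambda),\qquad\lambda\in\Lambda_s .
$$

This is a bijection onto the required set of tuples, and (5) holds term by term. ∎

For $K=2$, the idea of taking the nearest translate appears in [5].

**Remark 3.1.** In [1] the selected tuples are assigned by solving a linear assignment problem that minimizes the left side of (5). The map just constructed is a feasible solution, so the optimal solution is a $B$-labeling too. Our results thus cover that construction as well.

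Let $M=[\Lambda_s:\Lambda_\pi]$. Modulo $\Lambda_\pi$ there are $NM$ central points and $M$ tuples of each shape. By injectivity and shift invariance, any labeling uses each shape at most $M$ times per period. A $B$-labeling therefore uses each shape in $\mathcal S$ exactly $M$ times, and for every function $F$ of the shape,

$$
\langle F(\alpha)\rangle=\frac1N\sum_{s\in\mathcal S}F(s). \tag{6}
$$

To evaluate this sum, define $r>0$ by

$$
r^n\operatorname{vol}(B)=N\nu_s^{K-1}. \tag{7}
$$

**Lemma 3.3.** As $N\to\infty$, we have $\max_{s\in\mathcal S}g(s)/r\to1$, and for every quadratic form $F$ on $\mathbb R^n$,

$$
\frac1N\sum_{s\in\mathcal S}F(s)=r^2\left(\frac1{\operatorname{vol}(B)}\int_BF+o(1)\right). \tag{8}
$$

*Proof:* Given in Appendix B.

### C. The Expansion Factor $\psi_L$

The expansion factor of [1] is the limiting ratio of two lengths. The first is the smallest diameter that admits $N$ tuples with a given first component. The second is the radius of a ball in $\mathbb R^L$ of volume $\nu_sN^{1/(K-1)}$. By Lemma 3.3 with $B=\mathcal D$, this ratio is the first of the two constants

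$$
\psi_L=\left(\frac{\omega_L^{K-1}}{\operatorname{vol}(\mathcal D)}\right)^{1/n},\qquad c_L=\frac{L+2}{L}\,m(\mathcal D). \tag{9}
$$

The second constant will be the exact correction to (1) in finite dimension. For $K=2$ the body $\mathcal D$ is the unit ball, and $\psi_L=c_L=1$.

The next theorem recovers [1, Thm. 3.2] and the finite-dimensional computation in [1, App. D], and extends both to even $L$. The proof of Theorem 4.1 does not depend on it.

**Theorem 3.1.** Let $K=3$ and $I_L=\int_0^{\pi/3}\sin^L\theta\,d\theta$. For every $L\geq1$,

$$
\psi_L=\left(\frac{\omega_L}{3\,\omega_{L-1}I_L}\right)^{1/(2L)},\qquad
c_L=\frac43-\frac{2(\sqrt3/2)^{L+1}}{3(L+1)I_L}\in\Big[\frac56,1\Big]. \tag{10}
$$

For odd $L=2a-1$, these can be written as

$$
\psi_L=\left(\frac{\omega_L}{\omega_{L-1}}\cdot\frac{L+1}{2L\,\beta_L(0)}\right)^{1/(2L)},\qquad c_L=\frac{L+2}{L}\cdot\frac{\beta_L(2)}{\beta_L(0)}, \tag{11}
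$$

where, with $(\cdot)_k$ the rising factorial,

$$
\beta_L(s)=\sum_{h=0}^{a}\binom ah2^{a-h}(-1)^h\sum_{k=0}^{a-1}\frac{(a)_k(1-a)_k}{(a+1)_k\,k!}\sum_{j=0}^k\binom kj\frac{2^{j-k}(-1/4)^j}{L+s+h+j}. \tag{12}
$$

*Proof:* Given in Appendix C.

**Theorem 3.2.** For every $K\ge2$,

$$
\lim_{L\to\infty}\psi_L^2=2K^{-1/(K-1)},\qquad\lim_{L\to\infty}c_L=1. \tag{13}
$$

*Proof:* Given in Appendix D.

For $K=3$ this gives $\psi_\infty=(4/3)^{1/4}$, which is [1, Thm. 3.3].

## IV. High-Resolution Analysis

### A. Side Distortions

Put

$$
\sigma=N^{2K/n}\nu^{2/L},\qquad C_{\mathcal D}=c_L\,\psi_L^2\,G(S_L),\qquad C_{\mathcal E}=2K^{-1/(K-1)}G(S_n). \tag{14}
$$

**Theorem 4.1.** Let $K\ge2$, let $1\le\kappa<K$, and let $B$ be $\mathcal D$ or $\mathcal E$.

(i) For fixed $L$ and $N\to\infty$, every $B$-labeling satisfies, for each pair $i\ne j$ and each set $l$ of size $\kappa$,

$$
\frac1L\big\langle|\alpha_i-\alpha_j|^2\big\rangle=(1+o(1))\,C_B\,\sigma, \tag{15}
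$$

$$
d_l=d_c+(1+o(1))\,\frac{K-\kappa}{2K\kappa}\,C_B\,\sigma, \tag{16}
$$

$$
\big\langle|\lambda_c-\bar\alpha|^2\big\rangle\big/\big\langle q(\alpha)^2\big\rangle=O(N^{-2/n}). \tag{17}
$$

(ii) For any labeling, the mean of $d_l$ over the sets of size $\kappa$ is at least

$$
d_c+(1-o(1))\,\frac{K-\kappa}{2K\kappa}\,C_{\mathcal E}\,\sigma .
$$

(iii) For both choices of $B$, the ratio $C_B/(\psi_L^2G(S_L))$ tends to $1$ as $L\to\infty$. For $K=2$ it equals $1$ for every $L$.

*Proof:* Given in Appendix E.

Together with (iii), equation (15) is [1, Conj. 4.1], and (16) is formula (1) for each individual set of received descriptions. Equation (17) gives [1, Prop. 4.1]. By (ii), $\mathcal E$-labelings are asymptotically optimal in every dimension, and $\mathcal D$-labelings become so as $L\to\infty$.

### B. Total Expected Distortion and Optimal $\nu$ and $N$

Suppose that descriptions are lost independently with probability $0<p<1$, and let $d_\emptyset$ be the distortion when none arrives. Summing (16) over the loss patterns gives

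$$
d_a=p^Kd_\emptyset+\hat K_1G(\Lambda_c)\nu^{2/L}+(1+o(1))\,\hat K_2\,C_B\,\sigma, \tag{18}
$$

where

$$
\hat K_1=1-p^K,\qquad\hat K_2=\sum_{\kappa=1}^{K}\binom K\kappa p^{K-\kappa}(1-p)^\kappa\frac{K-\kappa}{2K\kappa}.
$$

An entropy constraint fixes $\tau=N\nu=2^{L(h(X)-R_s)}$. Following [1], we drop the $o(1)$ and treat $N$ as real. It remains to minimize $\hat K_1G(\Lambda_c)N^{-2/L}+\hat K_2C_BN^{2/n}$, and differentiation gives

$$
N=\left((K-1)\frac{\hat K_1G(\Lambda_c)}{\hat K_2\,C_B}\right)^{n/(2K)},\qquad\nu=\tau/N. \tag{19}
$$

Replacing $C_B$ by $\psi_L^2G(S_L)$, as (iii) permits for large $L$, yields the design equations of [1].

## V. Numerical Evaluation

Evaluating (10) and (13) for $K=3$ gives the following values.

| $L$ | 1 | 2 | 3 | 5 | $\infty$ |
|---|---|---|---|---|---|
| $\psi_L$ | 1.1547 | 1.1427 | 1.1346 | 1.1241 | 1.0746 |
| $c_L$ | 0.8333 | 0.8633 | 0.8833 | 0.9088 | 1 |

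The values of $\psi_L$ for odd $L$ agree with [1, Table I]. For $L=2$, a case outside [1, Thm. 3.2], that table lists $1.1481$. The exact value is $(1-3\sqrt3/(4\pi))^{-1/4}\approx1.1427$.

## VI. Conclusion and Discussion

Once tuples are identified up to translation, the distortion formula of [1] follows from a covering-radius bound, a Riemann sum and the law of large numbers, for any number of descriptions. The analysis stays within the high-resolution model and takes $N\to\infty$ before $L\to\infty$. It does not address optimal labelings for a fixed small index.

## Appendix A. Proof of Lemma 3.1

Translate so that $\bar x=0$. Then $\bar x_l$ averages to zero over the sets $l$, and the left side of (4) is $|y|^2$ plus the mean of $|\bar x_l|^2$.

Let $u$ be the mean of $|x_i|^2$, and let $v$ be the mean of $x_i\cdot x_j$ over $i\ne j$. From $|\sum_ix_i|^2=0$ we get $v=-u/(K-1)$, so $q^2=2(u-v)=2Ku/(K-1)$. The mean of $|\bar x_l|^2$ is

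$$
\frac{u+(\kappa-1)v}{\kappa}=\frac{(K-\kappa)u}{\kappa(K-1)}=\frac{K-\kappa}{2K\kappa}\,q^2 .\qquad∎
$$

## Appendix B. Proof of Lemma 3.3

Rescale so that $r=1$. Tile $\mathbb R^n$ by products of $K-1$ Voronoi cells of $\Lambda_s$. Each tile lies within $g$-distance $\delta=2\mu\nu_s^{1/L}$ of its center, and $\delta=O(N^{-1/n})$ by (7).

Let $U$ be the union of the $N$ tiles centered in $\mathcal S$, and let $t=\max_{\mathcal S}g$. Every lattice point with $g<t$ belongs to $\mathcal S$, so

$$
\{g<t-\delta\}\subseteq U\subseteq\{g\le t+\delta\}.
$$

By (7), $\operatorname{vol}(U)=\operatorname{vol}(B)$, which forces $|t-1|\le\delta$. Thus $U$ and $B$ differ by a set of volume $O(\delta)$. On $(1+2\delta)B$ the form $F$ is bounded, and it varies by $O(\delta)$ on each tile. The means of $F$ over $\mathcal S$, over $U$ and over $B$ therefore differ by $O(\delta)$. ∎

## Appendix C. Proof of Theorem 3.1

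For $K=3$, the number $\operatorname{vol}(\mathcal D)/\omega_L^2$ is the clustering coefficient of a random geometric graph, and its evaluation by spherical caps is known [12].

Take $x_0=0$ and $|x_1|=t\le1$. Then $x_2$ ranges over the intersection of two unit balls, which has volume $2\omega_{L-1}\int_{t/2}^1(1-u^2)^{(L-1)/2}du$. For $s\in\{0,2\}$ it follows that

$$
\int_{\mathcal D}|x_1|^s=\frac{2L\,\omega_L\omega_{L-1}}{L+1}\,\beta_L(s),
$$

where we now define, for every $L$,

$$
\beta_L(s)=(L+1)\int_0^1t^{L-1+s}\int_{t/2}^1(1-u^2)^{(L-1)/2}\,du\,dt. \tag{20}
$$

Substitution in (9) gives (11).

If $L=2a-1$, put $u=1-2w$. The inner integral in (20), multiplied by $L+1$, becomes

$$
a4^a\int_0^{(2-t)/4}w^{a-1}(1-w)^{a-1}dw=(2-t)^a\sum_{k=0}^{a-1}\frac{a}{a+k}(-1)^k\binom{a-1}k\Big(\frac12-\frac t4\Big)^k .
$$

Here $a/(a+k)=(a)_k/(a+1)_k$ and $(-1)^k\binom{a-1}k=(1-a)_k/k!$. Expanding the two powers and integrating in $t$ gives (12).

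For any $L$, integrate first in $t$ in (20). Then substitute $u=\cos\theta$ for $u\ge1/2$, and $u=\sin(\theta/2)$ for $u\le1/2$:

$$
\frac{L+s}{L+1}\,\beta_L(s)=\int_0^1\min(1,2u)^{L+s}(1-u^2)^{(L-1)/2}du
=\int_0^{\pi/3}\Big(1+\tfrac12\big(2\sin\tfrac\theta2\big)^s\Big)\sin^L\theta\,d\theta .
$$

This equals $\frac32I_L$ for $s=0$ and $(2-\gamma_L)I_L$ for $s=2$. Here $\gamma_L=(\sqrt3/2)^{L+1}/((L+1)I_L)$ is the mean of $\cos\theta$ under the weight $\sin^L\theta$ on $[0,\pi/3]$. The formulas in (10) follow, with $c_L=\frac23(2-\gamma_L)$.

Clearly $\gamma_L\ge\frac12$. Multiplying the weight by the increasing function $\sin\theta$ can only lower the mean of the decreasing function $\cos\theta$, so $\gamma_L\le\gamma_1=\frac34$. Hence $\frac56\le c_L\le1$. ∎

## Appendix D. Proof of Theorem 3.2

We compare $\mathcal D$ with the ellipsoid $\mathcal E$ in polar coordinates, a standard device in convex geometry [11].

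Let $Z_0,\dots,Z_{K-1}$ be independent standard Gaussian vectors in $\mathbb R^L$. Their shape $Z$ has covariance $\Sigma=(I+J)\otimes I_{L\times L}$, where $J$ is the all-ones matrix of order $K-1$. Since $(I+J)^{-1}=I-J/K$ and $\det(I+J)=K$,

$$
q(x)^2=\frac2{K-1}\,x^{\mathsf T}\Sigma^{-1}x,\qquad
\operatorname{vol}(\mathcal E)^{2/n}=\frac{K-1}2\,K^{1/(K-1)}\,\omega_n^{2/n}. \tag{21}
$$

In linear coordinates that make $q$ the Euclidean norm, $\mathcal E$ is the unit ball and the direction of $Z$ is uniform. In that direction, $\mathcal D$ extends to the distance

$$
\rho=q(Z)/\Delta(Z)\in(0,1].
$$

Integration in polar coordinates gives

$$
\frac{\operatorname{vol}(\mathcal D)}{\operatorname{vol}(\mathcal E)}=\mathbb E\rho^n,\qquad
m(\mathcal D)=\frac n{n+2}\cdot\frac{\mathbb E\rho^{n+2}}{\mathbb E\rho^n}. \tag{22}
$$

By the law of large numbers, $|Z_i-Z_j|^2/L\to2$ in probability for each of the finitely many pairs. Hence $\rho\to1$ in probability, and $\mathbb E\rho\to1$ because $\rho$ is bounded. Jensen's inequality, applied twice, and the bound $\rho\le1$ give

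$$
(\mathbb E\rho)^2\le(\mathbb E\rho^n)^{2/n}\le\frac{\mathbb E\rho^{n+2}}{\mathbb E\rho^n}\le1 .
$$

Both middle terms therefore tend to $1$. By (22), $m(\mathcal D)\to1$, and so $c_L\to1$. Finally, (9), (21), (22) and (2) yield

$$
\psi_L^2=2K^{-1/(K-1)}\cdot\frac{L\,\omega_L^{2/L}}{n\,\omega_n^{2/n}}\cdot(\mathbb E\rho^n)^{-2/n}\longrightarrow2K^{-1/(K-1)} .\qquad∎
$$

## Appendix E. Proof of Theorem 4.1

For both bodies, $C_B=m(B)/(L\operatorname{vol}(B)^{2/n})$. For $\mathcal D$ this follows from (2) and (9). For $\mathcal E$ it follows from (2), (21) and $m(\mathcal E)=n/(n+2)$. Since (7) gives $r^2=\sigma/\operatorname{vol}(B)^{2/n}$, we have

$$
r^2m(B)/L=C_B\,\sigma. \tag{23}
$$

(i) Apply (6) and (8) to $F=|x_i-x_j|^2$. By (23), the result is (15).

Next take $F=|\bar x-\bar x_l|^2$, which is also a quadratic form in the shape. By permutation symmetry, its mean over $B$ is the same for all $l$ of size $\kappa$. By (4) with $y=\bar x$, that mean is $\frac{K-\kappa}{2K\kappa}m(B)$. Thus

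$$
\big\langle|\bar\alpha-\bar\alpha_l|^2\big\rangle=(1+o(1))\,\frac{K-\kappa}{2K\kappa}\,r^2m(B). \tag{24}
$$

By (5) and (7), $\langle|\lambda_c-\bar\alpha|^2\rangle=O(N^{-2/n})\,r^2$. Together with (15) and (23), this proves (17). By the triangle inequality for root mean squares, it also allows us to replace $\bar\alpha$ by $\lambda_c$ in (24). Then (3) and (23) give (16).

(ii) Any labeling uses each shape for at most a fraction $1/N$ of the central points in a period. Its value of $\langle q(\alpha)^2\rangle$ is therefore at least the mean of $q^2$ over the $N$ shapes of smallest $q$. By (8) and (23), that mean is $(1+o(1))LC_{\mathcal E}\sigma$. Insert this in (3) and (4), and discard the nonnegative centroid term.

(iii) By (14), the two ratios are

$$
c_L\qquad\text{and}\qquad\frac{2K^{-1/(K-1)}}{\psi_L^2}\cdot\frac{G(S_n)}{G(S_L)} .
$$

Both tend to $1$ by Theorem 3.2 and (2). For $K=2$ we have $n=L$ and $\psi_L=c_L=1$, so both equal $1$. ∎
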